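# Finite group schemes, ring spectra and Lagrange's theorem

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Preliminaries
3. A group scheme of order 2 and of infinite exponent
4. Group schemes of order $p$ not killed by $p$

# 1. Introduction

Throughout, $p$ is a prime, $\mathbf S$ is the sphere spectrum and $\alpha_p$ is the kernel of Frobenius on $\mathbf G_a$. We work either with connective $\mathbf E_\infty$-rings (the *spectral* case) or with animated, that is simplicial commutative, rings (the *derived* case). Tensor products, fibre products and fibres are taken in the homotopical sense. All group schemes are strictly commutative, so that their points form connective complexes of abelian groups. The order of a finite flat group scheme is the rank of its algebra of functions.

The problem treated here is whether Lagrange's theorem holds in these two geometries: is a commutative finite flat group scheme killed by its order? We show that the answer is no, in both geometries and for every prime. In the spectral case such a group scheme need not be killed by any nonzero integer.

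Over an ordinary ring the answer is yes, by a theorem of Deligne [TO, §1], and this is the first step in the Tate–Oort classification of groups of prime order. The non-commutative case over ordinary rings goes back to a question of Grothendieck (see [Sc], [To]) and does not concern us. Lurie has extended the theory of commutative finite flat group schemes to $\mathbf E_\infty$-rings [Ell, §6], as a foundation for spectral $p$-divisible groups. I know of no earlier proof or disproof of Deligne's theorem in that setting or in the derived one. Reduction to $\pi_0$ does not decide the question. The identity $[n]=0$ has to be lifted through every homotopy group of the base, and the obstructions lie in higher extension groups, which are known to be nonzero in general by work of Breen [Br].

Let $P=\mathbf F_2^{tC_2}$ be the Tate construction for the trivial action of the group of order 2 on $\mathbf F_2$, and let $R=\tau_{\ge0}P$. Then $\pi_*R=\mathbf F_2[s]$ with $s$ of degree 1. Our first result is the following (cf. Theorem 3.2.2).

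**Theorem 1.1.** *There is a commutative finite flat group scheme $G$ of order $2$ over the $\mathbf E_\infty$-ring $R$ such that $\pi_1G(R)$ contains an element of infinite order. In particular, the maps $[n]:G\to G$, for $n\in\mathbf Z$, are pairwise non-homotopic, even as maps of schemes. Over $\tau_{\le m}R$, an integer that kills $G$ is divisible by a power of $2$ greater than $m$.*

The statement only involves the underlying schemes. It therefore applies equally to the weaker notion of commutativity in which the points form a connective spectrum.

The group $G$ is made from the circle. Since $P$ is periodic of period 1, the cochain algebra $P^{S^1}$ is free of rank 2, and it descends to $R$. We detect the infinite order by means of unipotent local systems. The fact that cochains modulo $p$ remember the $p$-completion of a space is familiar from Mandell [Ma] and Toën [Toe], and is used for the circle in [MRT]. The new point is that periodicity makes this object finite and flat.

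Nothing of this kind exists in the derived case, where $[n^2]$ is null as a map of schemes whenever $G$ has order $n$ (2.1.2). Deligne's theorem fails there nonetheless (cf. Theorem 4.2.2).

**Theorem 1.2.** *Let $p$ be any prime, and let $k$ be a field of characteristic $p$ that is not algebraic over $\mathbf F_p$. Over the trivial square-zero extension $k\oplus k[2p-1]$ there is a derived commutative finite flat group scheme of order $p$ that is not killed by $p$. Its underlying spectral group scheme is not killed by $p$ either.*

To prove (1.2) we deform $\alpha_p$ along a higher extension class, in the manner of Illusie's deformation theory [Il, VII], and compute multiplication by $p$ on the Weil restriction of the result. The class comes from the calculations of Franjou, Lannes and Schwartz [FLS], which are a functorial form of those of Breen. The hypothesis on $k$ serves only to separate weights by a single homothety.

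Combining these theorems with Deligne's gives:

**Corollary 1.3.** *In both geometries and for every $p$, there are commutative finite flat group schemes of order $p$ that do not arise by base change from any ordinary ring.*

Thus the Tate–Oort family does not account for all groups of order $p$. Two quantitative questions remain. I do not know whether a spectral group scheme of odd order can have infinite exponent. Nor do I know whether every derived one is killed, as a group scheme, by some nonzero integer.

# 2. Preliminaries

We fix the definitions, describe multiplication by $p$ on an extension of two objects killed by $p$, and produce the extension class used in Section 4. Section 3 needs only the definitions.

### 2.1. *Finite flat group schemes.*

Let $S$ be a ring of either kind. An $S$-algebra is *finite flat* if its underlying module is a retract of some $S^d$. Write $\mathrm{FF}(S)$ for the opposite of the $\infty$-category of such algebras, and $\mathrm{Lat}$ for the category of free $\mathbf Z$-modules of finite rank.

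A *commutative finite flat group scheme* over $S$ is a functor $\mathrm{Lat}^{\mathrm{op}}\to\mathrm{FF}(S)$ that preserves finite products. We denote it by its value $G$ at $\mathbf Z$, and we denote the corresponding algebra by $\mathcal O(G)$. For each $S$-algebra $A$, the space $G(A)=\mathrm{Map}_S(\mathcal O(G),A)$ is then a connective complex of abelian groups. Forgetting the animated structure turns a derived group scheme $G$ into a spectral one, written $G^\circ$.

We say that $n$ *kills* $G$ if $[n]$ is homotopic to $0$ as a morphism of group schemes. We say that $n$ *kills the points* of $G$ if $[n]$ is homotopic to $0$ in $\mathrm{FF}(S)$. The first condition implies the second, and the second implies that $n$ annihilates every $\pi_iG(A)$.

**Lemma 2.1.1.** *Let $S=S_1\times_{S'}S_2$, where the four rings have the same $\pi_0$. Base change gives an equivalence*
$$\mathrm{FF}(S)\simeq\mathrm{FF}(S_1)\times_{\mathrm{FF}(S')}\mathrm{FF}(S_2),$$
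*and hence a similar equivalence for commutative finite flat group schemes.*

*Proof.* The corresponding statement for connective modules is [SAG, 16.2.0.2]. On connective algebras, base change has the fibre product as right adjoint. Both functors commute with the forgetful functors to modules, so the unit and counit are equivalences. Finally, a connective module is finite flat if and only if its base change to $\pi_0$ is. □

**Proposition 2.1.2.** *In the derived case, if $G$ has order $n$, then $n^2$ kills the points of $G$.*

*Proof.* Let $G_0$ be the group scheme induced over $\pi_0S$, and let $\ell$ be its cotangent complex along the unit section. Since $G_0$ is a flat local complete intersection, $\ell$ is perfect, of homological amplitude $[0,1]$.

Let $A$ be an $S$-algebra. For $i\ge1$, the map $\tau_{\le i}A\to\tau_{\le i-1}A$ is a square-zero extension. Hence the fibre over $0$ of $G(\tau_{\le i}A)\to G(\tau_{\le i-1}A)$ is $\mathrm{Map}(\ell,\pi_iA[i])$, whose homotopy groups vanish in degrees $\le i-2$. Passing to the limit, the fibre over $0$ of $G(A)\to G(\tau_{\le1}A)$ is connected.

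The kernel of $\pi_0G(A)\to G_0(\pi_0A)$ is therefore a subquotient of $\mathrm{Ext}^1(\ell,\pi_1A)$. By Deligne's theorem $[n]=0$ on $G_0$, so $n$ annihilates both this group and $G_0(\pi_0A)$. Thus $n^2$ annihilates $\pi_0G(A)$. Now take $A=\mathcal O(G)$ and the universal point. □

### 2.2. *Multiplication by $p$ on a fibre.*

Let $k$ be a field of characteristic $p$, and let $\mathcal A$ be the category of ordinary $k$-algebras of finite type. For $\Lambda=\mathbf Z$ or $\mathbf F_p$, let $D_\Lambda$ be the derived $\infty$-category of functors from $\mathcal A$ to $\Lambda$-modules, and let $\mathrm{Ext}_\Lambda$ denote its extension groups. No sheafification is performed. We write $\mathcal O$ for the functor $A\mapsto A$, which is represented by $\mathbf G_a$.

**Lemma 2.2.1.** *Let $X$ and $Y$ be functors from $\mathcal A$ to $\mathbf F_p$-vector spaces.*

(1) *There is a long exact sequence, natural in $X$ and $Y$, in which $\iota$ is the forgetful map:*
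$$\mathrm{Ext}^{i-2}_{\mathbf F_p}(X,Y)\to\mathrm{Ext}^{i}_{\mathbf F_p}(X,Y)\xrightarrow{\ \iota\ }\mathrm{Ext}^i_{\mathbf Z}(X,Y)\xrightarrow{\ \delta\ }\mathrm{Ext}^{i-1}_{\mathbf F_p}(X,Y)\to\mathrm{Ext}^{i+1}_{\mathbf F_p}(X,Y).$$

(2) *Let $\theta\in\mathrm{Ext}^{m+1}_{\mathbf Z}(X,Y)$, and let $E_\theta$ be the fibre of $\theta:X\to Y[m+1]$. Up to sign, multiplication by $p$ on $E_\theta$ is the composite*
$$E_\theta\to X\xrightarrow{\ \iota\delta\theta\ }Y[m]\to E_\theta.$$

*Proof.* Write $M/p=M\otimes_{\mathbf Z}\mathbf F_p$ for the cone of $p$ on $M$, and $\partial:M/p\to M[1]$ for the boundary map. If $M$ lies in $D_{\mathbf F_p}$, its module structure gives a map $r_M:M/p\to M$. In $D_{\mathbf Z}$ this map is a retraction, so it amounts to a null-homotopy $h_M$ of $p$.

In $D_{\mathbf F_p}$ we have a fibre sequence
$$X[1]\xrightarrow{\ j\ }X/p\xrightarrow{\ r_X\ }X,\qquad \partial j=\mathrm{id}.$$
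Applying $\mathrm{RHom}_{\mathbf F_p}(-,Y)$ gives (1). It also gives the formula $\delta\theta=r_{Y'}\circ(\theta/p)\circ j$, where $Y'=Y[m+1]$.

For (2), regard $p$ as an endomorphism of the arrow $\theta:X\to Y'$. The homotopies $h_X$ and $h_{Y'}$ deform it to an endomorphism that is zero on the source and on the target. Such an endomorphism is a self-homotopy of the zero map $X\to Y'$, that is, a map $c:X[1]\to Y'$. On the fibre it induces, up to sign, the composite $E_\theta\to X\to Y'[-1]\to E_\theta$ defined by $c$.

Here $c$ is the difference of the two null-homotopies $h_{Y'}\theta$ and $\theta h_X$ of $p\theta$. In terms of the retractions, this says
$$\pm\, c\circ\partial=r_{Y'}\circ(\theta/p)-\theta\circ r_X.$$
Composing with $j$ gives $c=\pm\,\iota\delta\theta$. □

### 2.3. *An extension class of weight $p^2$.*

Let $\mathcal F$ be the category of functors from finite-dimensional $\mathbf F_p$-vector spaces to $\mathbf F_p$-vector spaces. Let $I$ be the inclusion functor and $S^d$ the $d$-th symmetric power. Let $\bar S^d(V)$ be the part of degree $d$ of $S^*(V)/(v^p:v\in V)$. We use two results from [FLS].

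* **(a)** (Pirashvili's lemma.) If $F_1(0)=F_2(0)=0$, then $\mathrm{Ext}^*_{\mathcal F}(I,F_1\otimes F_2)=0$.
* **(b)** For $i,h\ge0$, the group $\mathrm{Ext}^i_{\mathcal F}(I,S^{p^h})$ is $\mathbf F_p$ if $2p^h$ divides $i$, and is zero otherwise.

If $F$ has finite-dimensional values, then $F$ is a retract of $k\otimes F$, which in turn is a retract of a product of copies of $F$. So $\mathrm{Ext}^i_{\mathcal F}(I,k\otimes F)$ vanishes exactly when $\mathrm{Ext}^i_{\mathcal F}(I,F)$ does.

**Lemma 2.3.1.** *For $1\le i\le 2p+1$, the group $\mathrm{Ext}^i_{\mathcal F}(I,\bar S^{p^2})$ is nonzero if and only if $i=2p-1$.*

*Proof.* Filter $S^*(V)$ by the powers of the ideal $(v^p:v\in V)$. This ideal is generated by a regular sequence, and $v\mapsto v^p$ is $\mathbf F_p$-linear. So the graded pieces of $S^{p^2}$ are $\bar S^{p^2-pj}\otimes S^j$ for $0\le j\le p$. By (a), only $j=0$ and $j=p$ contribute, and we get an exact sequence
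$$\mathrm{Ext}^i(I,S^{p^2})\to\mathrm{Ext}^i(I,\bar S^{p^2})\to\mathrm{Ext}^{i+1}(I,S^p)\to\mathrm{Ext}^{i+1}(I,S^{p^2}).$$
The outer terms vanish by (b), because $0<i$ and $i+1\le 2p+2<2p^2$. Applying (b) to the third term gives the result. □

**Lemma 2.3.2.** *There are isomorphisms*
$$\mathrm{Ext}^i_{\mathbf F_p}(\mathbf G_a,\mathcal O)\simeq\mathrm{Ext}^i_{\mathcal F}\Big(I,\bigoplus_d k\otimes S^d\Big),\qquad \mathrm{Ext}^i_{\mathbf F_p}(\alpha_p,\mathcal O)\simeq\mathrm{Ext}^i_{\mathcal F}\Big(I,\bigoplus_d k\otimes\bar S^d\Big).$$
*Under them, the homothety of ratio $c\in k^\times$ on $\mathbf G_a$ or $\alpha_p$ is induced by multiplication by $c^d$ on the $d$-th summand.*

*Proof.* Let $X$ be $\mathbf G_a$ or $\alpha_p$. Resolve $I$ by direct sums of the projective functors $P_V=\mathbf F_p[\mathrm{Hom}(V,-)]$. By passage to filtered colimits, the resolution is exact on all vector spaces.

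Composing with $X$ gives a resolution of $X$ by direct sums of functors $\mathbf F_p[\mathrm{Hom}(V,X)]$. These are projective, because $\mathrm{Hom}(V,X)\simeq X^{\dim V}$ is representable. Let $\Phi(V)$ be the algebra of functions on $\mathrm{Hom}(V,X)$. By Yoneda's lemma,
$$\mathrm{Hom}(\mathbf F_p[\mathrm{Hom}(V,X)],\mathcal O)=\Phi(V)=\mathrm{Hom}_{\mathcal F}(P_V,\Phi),$$
compatibly with the differentials. Finally $\Phi=k\otimes S^*$ for $\mathbf G_a$, and $\Phi=k\otimes\bar S^*$ for $\alpha_p$. □

**Proposition 2.3.3.** *Suppose that $k$ is not algebraic over $\mathbf F_p$. There is a class $\theta\in\mathrm{Ext}^{2p}_{\mathbf Z}(\alpha_p,\mathcal O)$ such that $\iota\delta\theta$ is not in the image of the restriction map*
$$\mathrm{Ext}^{2p-1}_{\mathbf Z}(\mathbf G_a,\mathcal O)\to\mathrm{Ext}^{2p-1}_{\mathbf Z}(\alpha_p,\mathcal O).$$

*Proof.* Choose $c\in k^\times$ of infinite order. On every group $\mathrm{Ext}_\Lambda^i(X,\mathcal O)$, with $X=\mathbf G_a$ or $\alpha_p$, consider the operator $t=c^*-c^{p^2}$. Here $c^*$ is induced by the homothety of $X$, and the scalar $c^{p^2}$ acts through $\mathcal O$. The operator $t$ commutes with restriction and with the maps of (2.2.1).

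Call a $k[t]$-module $M$ *split* if it is the direct sum of a submodule $M^\natural$ killed by a power of $t$ and a submodule on which $t$ is bijective. Split modules are stable under kernels, cokernels and extensions. The decomposition is functorial, and $M\mapsto M^\natural$ is exact.

By (2.3.2), the groups $\mathrm{Ext}_{\mathbf F_p}^i(X,\mathcal O)$ are split, and $\natural$ selects the summand $d=p^2$. By (2.2.1), the groups $\mathrm{Ext}_{\mathbf Z}^i(X,\mathcal O)$ are split too.

By (2.3.1), $\mathrm{Ext}^i_{\mathbf F_p}(\alpha_p,\mathcal O)^\natural$ contains an element $x\ne0$ for $i=2p-1$, and it vanishes for $i=2p-3$ and $i=2p+1$. The exact sequence of (2.2.1) now shows that $\iota x\neq0$ and that $x=\delta\theta$ for some $\theta$.

On the other hand, $\mathrm{Ext}^i_{\mathbf F_p}(\mathbf G_a,\mathcal O)^\natural$ vanishes for $i=2p-2$ and $i=2p-1$, by (b). Hence $\mathrm{Ext}^{2p-1}_{\mathbf Z}(\mathbf G_a,\mathcal O)^\natural=0$, and $\iota x$ is not a restriction. □

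# 3. A group scheme of order 2 and of infinite exponent

In this section we are in the spectral case. We construct the group scheme of (1.1), and then compute the monodromy of certain modules along a loop in its space of points.

### 3.1. *The group scheme attached to the circle.*

The Tate construction is lax symmetric monoidal [NS, I.3.1], so $P=\mathbf F_2^{tC_2}$ is an $\mathbf E_\infty$-algebra over $\mathbf F_2$. Its homotopy ring is the Tate cohomology ring $\mathbf F_2[s,s^{-1}]$, with $s\in\pi_1P$. Recall that $R=\tau_{\ge0}P$. We define $\mathrm{FF}(P)$ as in 2.1, although $P$ is not connective.

**Lemma 3.1.1.** *Base change $\mathrm{FF}(R)\to\mathrm{FF}(P)$ is an equivalence.*

*Proof.* Since $\pi_0R=\pi_0P$ is a field, finite flat modules over either ring are free. Base change between these two $\infty$-categories of modules is symmetric monoidal and essentially surjective. It is fully faithful because
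$$\mathrm{Map}_R(R^a,R^b)=(\Omega^\infty R)^{ab}=(\Omega^\infty P)^{ab}=\mathrm{Map}_P(P^a,P^b).$$
Now pass to commutative algebra objects. □

Put $B=P^{S^1}$. As a module, $B\simeq P\oplus P[-1]$. This is free of rank 2, because $s$ is invertible.

For a lattice $L$, let $T_L=\mathrm{Hom}(L,S^1)$. Tori are finite complexes, so the Künneth map $P^{T_L}\otimes_PP^{T_{L'}}\to P^{T_{L\oplus L'}}$ is an equivalence. Thus $L\mapsto\operatorname{Spec}P^{T_L}$ is a functor $\mathrm{Lat}^{\mathrm{op}}\to\mathrm{FF}(P)$ that preserves finite products.

*Definition* 3.1.2. We let $G$ be the commutative finite flat group scheme of order 2 over $R$ that corresponds to this functor under (3.1.1). We put $C=\mathcal O(G)$, so that $C\otimes_RP=B$.

By (3.1.1), $G(R)$ is the space of $P$-algebra maps $B\to P$. Evaluation of cochains defines a map
$$S^1\to G(R),\qquad z\mapsto\mathrm{ev}_z,$$
which sends $1$ to the unit section. Let $\gamma\in\pi_1G(R)$ be its class.

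*Remark* 3.1.3. The ordinary group scheme underlying $G$ is $\alpha_2$. Indeed $\pi_0C=\pi_0B$ is generated by $s\varepsilon$, where $\varepsilon$ generates $H^1(S^1,\mathbf F_2)$, and this element is primitive of square zero.

### 3.2. *Unipotent monodromy.*

Let $M$ be a $C$-module and $A$ a connective $\mathbf E_\infty$-algebra over $R$. A point $g\in G(A)$ gives an $A$-module $M\otimes_{C,g}A$. These modules form a local system on the space $G(A)$. Hence $\pi_1G(A)$ acts on the homotopy groups of the fibre $M\otimes_CA$ at the unit section, compatibly with change of $A$.

**Proposition 3.2.1.** *For every $d\ge0$ there is a $C$-module $M_d$ such that $\pi_*(M_d\otimes_CR)$ is free over $\mathbf F_2[s]$ on elements $e_0,\dots,e_d$, with $e_j$ of degree $j$, and*
$$(\gamma-1)e_0=0,\qquad(\gamma-1)e_j=s\,e_{j-1}\quad(1\le j\le d).$$

*Proof.* *Local systems.* Let $\Psi$ be the functor from $B$-modules to local systems of $P$-modules on $S^1$ given by $\Psi(M)_z=M\otimes_{B,\mathrm{ev}_z}P$. It is left adjoint to the functor of global sections. It sends $B$ to the constant system $\underline P$, whose global sections are $B$. So the unit of the adjunction is an equivalence on perfect $B$-modules, and $\Psi$ is fully faithful on them.

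Let $V_j$ be the $\mathbf F_2$-vector space with basis $v_0,\dots,v_j$. Let the generator of $\pi_1(S^1)$ act by $v_i\mapsto v_i+v_{i-1}$, where $v_{-1}=0$. Let $\mathcal L_j$ be the local system $P\otimes_{\mathbf F_2}V_j$. The cofibre of $\mathcal L_{j-1}\to\mathcal L_j$ is $\underline P$, which we identify with $\underline P[j]$ by means of $s^j$. Thus $\mathcal L_j$ is the cone of a map
$$\varphi_j:\underline P[j-1]\to\mathcal L_{j-1}.$$

*Descent to $R$.* We construct by induction a $C$-module $M_j$ that is an iterated extension of $C,C[1],\dots,C[j]$, together with an equivalence $\Psi(M_j\otimes_RP)\simeq\mathcal L_j$. Take $M_0=C$.

Suppose $M_{j-1}$ is given. By full faithfulness, $\varphi_j$ is an element of $\pi_{j-1}(M_{j-1}\otimes_RP)$. The cofibre of $C\to B$ lies in negative degrees, so the cofibre of $M_{j-1}\to M_{j-1}\otimes_RP$ lies in degrees $\le j-2$. Therefore $\varphi_j$ lifts to a map $C[j-1]\to M_{j-1}$. Let $M_j$ be its cone.

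*The fibre.* Put $F_j=M_j\otimes_CR$. Then $(\pi_*F_j)[s^{-1}]=\mathbf F_2[s^{\pm1}]\otimes V_j$, compatibly with $\gamma$. We claim that $\pi_*F_j$ is free over $\mathbf F_2[s]$ on the elements $e_i=s^iv_i$, for $0\le i\le j$. This is clear for $j=0$.

In general $F_j$ is the cone of a map $R[j-1]\to F_{j-1}$. This map vanishes after inverting $s$, because $V_{j-1}\to V_j$ is injective. It is therefore zero, since $\pi_*F_{j-1}$ has no $s$-torsion. So $\pi_*F_j$ is free on $e_0,\dots,e_{j-1}$ and one more element, which lies in $s^jv_j+s^jV_{j-1}$. As $s^jV_{j-1}\subset\pi_*F_{j-1}$, we may take this element to be $s^jv_j$.

This proves the claim. The formulas for $\gamma$ follow from those on $V_d$. □

We can now prove a more precise form of (1.1).

**Theorem 3.2.2.** *Let $A$ be a connective $\mathbf E_\infty$-algebra over $R$, and let $n=2^vn'$ be a positive integer with $n'$ odd. If the image of $n\gamma$ in $\pi_1G(A)$ is zero, then $s^{2^v}=0$ in $\pi_*A$. In particular:*

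(1) *If $A$ is flat over $R$ and nonzero, then $\gamma$ has infinite order in $\pi_1G(A)$, and no nonzero integer kills the points of $G_A$.*

(2) *If $n$ kills the points of $G$ over $\tau_{\le m}R$, then $2^v>m$.*

*Proof.* Put $d=2^v$. By (3.2.1), $\pi_*(M_d\otimes_CA)$ is free over $\pi_*A$ on $e_0,\dots,e_d$, and $\gamma$ acts on it by the formulas given there. In characteristic 2 we have
$$\gamma^n-1=w^d(\gamma-1)^d,\qquad w=1+\gamma+\dots+\gamma^{n'-1}.$$
The operator $w$ is invertible, since $n'$ is odd and $\gamma-1$ is nilpotent. So if $\gamma^n$ acts trivially, then
$$0=(\gamma-1)^de_d=s^de_0,$$
and $s^d=0$ in $\pi_*A$.

In case (1) we have $\pi_*A=(\pi_0A)[s]$. In case (2) we have $\pi_*A=\mathbf F_2[s]/(s^{m+1})$. Both assertions follow. □

Since $[n]$ acts on $\pi_1G(R)$ as multiplication by $n$, the maps $[n]$ are pairwise non-homotopic in $\mathrm{FF}(R)$. This completes the proof of (1.1).

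*Remark* 3.2.3. By (3.2.2)(1), the failure persists after every faithfully flat base change. Multiplying $G$ by a constant group gives a group scheme of infinite exponent in every even order.

# 4. Group schemes of order $p$ not killed by $p$

Now $p$ is arbitrary, $k$ is a field of characteristic $p$ that is not algebraic over $\mathbf F_p$, and $m=2p-1$. We fix a class $\theta:\alpha_p\to\mathcal O[m+1]$ as in (2.3.3). We build a derived group scheme from $\theta$, and then show that $p$ does not kill even its underlying spectral group scheme.

### 4.1. *The group scheme attached to $\theta$.*

Consider the trivial square-zero extensions
$$S'=k\oplus k[m+1],\qquad S=k\times_{S'}k\simeq k\oplus k[m].$$
If $H$ is a group scheme over a $k$-algebra $T$ of either kind, its *Weil restriction* $H_*\in D_{\mathbf Z}$ is the functor $A\mapsto H(A\otimes_kT)$ on $\mathcal A$. If $p$ kills $H$, then $p$ is zero on $H_*$.

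Write $\alpha=\alpha_p$ and $N=\mathcal O[m]\oplus\mathcal O[m-1]$.

**Lemma 4.1.1.** *In the derived case:*

(1) *We have $(\alpha_{S'})_*\simeq\alpha\oplus N[1]$, where the first summand is split off by the maps $k\to S'\to k$.*

(2) *The space of endomorphisms of the group scheme $\alpha_{S'}$ is $\mathrm{Map}_{D_{\mathbf Z}}(\alpha,(\alpha_{S'})_*)$.*

*Proof.* (1) The maps $k\to S'\to k$ split the Weil restriction of $\mathbf G_a$ as $\mathcal O\oplus\mathcal O[m+1]$, compatibly with Frobenius. On the second summand Frobenius acts through its derivative, which is zero. Frobenius is flat, so $(\alpha_{S'})_*$ is the connective cover of its fibre. This is $\alpha\oplus\mathcal O[m+1]\oplus\mathcal O[m]$.

(2) Both sides are spaces of natural transformations between functors on $\mathrm{Lat}^{\mathrm{op}}$. The schemes $\alpha^r$ are ordinary and finite over $k$. For any such scheme $X$ and any $Y\in\mathrm{FF}(S')$, Yoneda's lemma gives
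$$\mathrm{Map}_{S'}(X_{S'},Y)=Y(\mathcal O(X)\otimes_kS')=\mathrm{Map}(X,Y_*),$$
naturally in $X$ and $Y$. The last space is taken in functors from $\mathcal A$ to spaces. The assertion follows. □

The map
$$(\mathrm{id},\theta,0):\alpha\to\alpha\oplus\mathcal O[m+1]\oplus\mathcal O[m]$$
thus defines an endomorphism $a$ of $\alpha_{S'}$. It reduces to the identity over $k$, so it is an automorphism.

*Definition* 4.1.2. We let $H$ be the derived commutative finite flat group scheme of order $p$ over $S$ obtained by gluing two copies of $\alpha$ along $a$, as in (2.1.1).

**Lemma 4.1.3.** *The Weil restriction $H_*$ is the fibre of $(\theta,0):\alpha\to N[1]$. Thus $H_*\simeq E_\theta\oplus\mathcal O[m-1]$, and the fibre of the reduction map $H_*\to\alpha$ is $N$.*

*Proof.* For $A\in\mathcal A$ we have $A\otimes_kS=A\times_{A\otimes S'}A$. Therefore
$$H(A\otimes_kS)=\alpha(A)\times_{\alpha(A\otimes S')}\alpha(A).$$
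The two maps to $\alpha\oplus N[1]$ are $(\mathrm{id},0,0)$ and $(\mathrm{id},\theta,0)$. Their fibre product in $D_{\mathbf Z}$ is the fibre of $(\theta,0)$, which is already connective. □

### 4.2. *The underlying spectral group scheme.*

Put $E^\circ=(H^\circ)_*$. Forgetting the animated structure gives a map $H_*\to E^\circ$ over $\alpha$. In particular $E^\circ\to\alpha$ is surjective on $\pi_0$. Let $N^\circ$ be its fibre, which is therefore connective. We have an induced map $N\to N^\circ$.

**Lemma 4.2.1.** *The map $N\to N^\circ$ identifies $N$ with $\tau_{\ge2}N^\circ$. Moreover $\pi_1N^\circ\simeq\mathcal O^r$ for some integer $r\ge 0$.*

*Proof.* Let $\ell$ and $\ell^\circ$ be the algebraic and the $\mathbf E_\infty$ cotangent complexes of $\alpha$ at the origin. The map $A\otimes_kS\to A$ is a square-zero extension by $A[m]$. So, on underlying spaces, $N(A)\to N^\circ(A)$ is the map
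$$\mathrm{Map}_k(\ell,A[m])\to\mathrm{Map}_k(\ell^\circ,A[m])$$
induced by the comparison map $\ell^\circ\to\ell$ of [SAG, 25.3].

For the affine line, the $\mathbf E_\infty$ cotangent complex at the origin is $k\otimes_{\mathbf S}\mathbf Z$, and the comparison map is the truncation to $\pi_0=k$ ([RR], [SAG, 25.3]). The groups $\pi_i(k\otimes_{\mathbf S}\mathbf Z)$ are finite-dimensional, and they vanish for $0<i<2p-2$.

In both geometries $\mathcal O(\alpha)=k[x]\otimes_{k[y]}k$, where $y\mapsto x^p$. Hence the fibre $K$ of $\ell^\circ\to\ell$ is the cone of an endomorphism of $\tau_{\ge1}(k\otimes_{\mathbf S}\mathbf Z)$. So $K$ has finite-dimensional homotopy groups, all in degrees $\ge2p-2=m-1$.

It follows that
$$\pi_j\mathrm{RHom}_k(K,A[m])=\mathrm{Hom}_k(\pi_{m-j}K,A)$$
vanishes for $j\ge2$. Also $\ell\simeq k\oplus k[1]$, so $\mathrm{RHom}_k(\ell,A[m])$ lies in degrees $m$ and $m-1$, and $m-1\ge2$. The long exact sequence now gives $\pi_jN=\pi_jN^\circ$ for $j\ge2$, and $\pi_1N^\circ(A)=\mathrm{Hom}_k(\pi_{m-1}K,A)$. □

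**Theorem 4.2.2.** *The integer $p$ kills neither $H^\circ$ nor $H$.*

*Proof.* If $p$ killed $H$, it would kill $H^\circ$. Suppose then that $p$ kills $H^\circ$, so that $p$ is zero on $E^\circ$. Put $y=\iota\delta\theta:\alpha\to\mathcal O[m]$.

The map $E_\theta\to H_*\to E^\circ$ commutes with multiplication by $p$. By (2.2.1)(2), the composite
$$E_\theta\to\alpha\xrightarrow{\ y\ }\mathcal O[m]\to N^\circ\to E^\circ$$
is therefore zero. We remove the two outer arrows in turn.

The fibre of $N^\circ\to E^\circ$ is $\alpha[-1]$. There is no nonzero map from the connective object $E_\theta$ to $\alpha[-1]$. So the composite $E_\theta\to\alpha\to N^\circ$ is already zero.

Hence $\alpha\to N^\circ$ factors through the cofibre $\mathcal O[m+1]$ of $E_\theta\to\alpha$. By (4.2.1), $N^\circ$ has no homotopy in degrees $>m$. So $\alpha\to N^\circ$ is zero.

By (4.2.1) again, the fibre of $N\to N^\circ$ is $Q=(\tau_{\le1}N^\circ)[-1]$. Thus $(y,0):\alpha\to N$ lifts to $Q$. The object $Q$ lies in degrees $\le0$, and $\pi_0Q=\mathcal O^r$. The lift therefore factors through a homomorphism $\alpha\to\mathcal O^r$.

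Every homomorphism $\alpha_p\to\mathbf G_a$ is a scalar multiple of the inclusion, so it extends to $\mathbf G_a$. It follows that $y$ is the restriction of a class in $\mathrm{Ext}^m_{\mathbf Z}(\mathbf G_a,\mathcal O)$. This contradicts the choice of $\theta$ in (2.3.3). □

This proves (1.2). A group scheme obtained by base change from an ordinary ring is killed by its order, by Deligne's theorem, so (1.3) follows as well.
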